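# Mod $p^m$ truncations of Shimura $F$-crystals

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Vasiu classified the truncations mod $p$ of Shimura $F$-crystals and computed the dimensions of their automorphism groups. We study truncations of arbitrary level. For good primes we give a formula for the dimension of the automorphism group of every truncation, and we show that it can fail at a bad prime. For all Shimura $F$-crystals and all primes we prove that a lift of a level $m$ truncation with the generic Newton point is determined by its truncation of level $2m$. The level $2m$ is optimal. This gives, at every level, the number of moduli of the generic lifts of each mod $p$ class.

## §1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. We write $W=W(k)$, $W_m=W/p^mW$, $B=W[1/p]$, and $\sigma$ for the Frobenius. Sets of $W_m$-valued points are regarded as perfect varieties over $k$ through the Greenberg functor.

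We fix a reductive group scheme $G$ over $\mathbb Z_p$ and put $K=G(W)$ and $K_m=\operatorname{Ker}(K\to G(W_m))$. For a dominant rational coweight $\lambda$ we put $|\lambda|=\langle 2\rho,\lambda\rangle$, where $2\rho$ is the sum of the positive roots.

### 1.1. Truncations mod $p^m$

Let $b\in K\mu(p)K$, with $\mu$ any dominant cocharacter, and let $\nu_b$ be the dominant Newton point of $b$. We write $b'\sim_\infty b$ if $b'=hb\sigma(h)^{-1}$ for some $h\in K$. For $m\ge1$ we write $b'\sim_m b$ if $b'\in K_mhb\sigma(h)^{-1}$ for some $h\in K$. The classes of $\sim_m$ are the *level $m$ classes*.

A Shimura $F$-crystal in the sense of [15] has a $\mathbb Z_p$-structure in which its Frobenius is $b\sigma$, with $\mu$ minuscule. In that case $\sim_\infty$ is inner isomorphism and $\sim_m$ is inner isomorphism of $D$-truncations mod $p^m$ ([15, Lemma 4.5], [16, Subsect. 3.2]).

The *isomorphism number* $n_b$ is the least $m\geq 1$ such that $b'\sim_m b$ implies $b'\sim_\infty b$. The *isogeny cutoff* $c_b$ is the least $m\ge1$ such that $K_mb$ lies in one $\sigma$-conjugacy class of $G(B)$.

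**1.1.1. Automorphisms.** Put $F(h)=b\sigma(h)b^{-1}$. Let $\mathcal H$ be the smooth affine Bruhat–Tits model of $G_B$ with $\mathcal H(W)=K\cap F^{-1}(K)$, see [3]. The inclusion and $F$ extend to a homomorphism $\tau:\mathcal H\to G_W$ and a $\sigma$-linear homomorphism $F:\mathcal H\to G_W$. Define
$$A_m(b)=\{h\in\mathcal H(W_m)\mid \tau(h)=F(h)\},\qquad \gamma_b(m)=\dim A_m(b).$$
This is the automorphism group of the truncation of level $m$. For the Shimura $F$-crystal attached to a Weyl element $w$, Basic Theorem A of [15] expresses $\gamma_b(1)$ as a number of roots $\mathbb S(w)$.

**1.1.2. Lattices.** Let $\Lambda=\operatorname{Lie}(G_W)$ and $\phi=\operatorname{Ad}(b)\sigma$. For a lattice $X$ in $\Lambda[1/p]$ put
$$X'=X\cap\phi^{-1}(X),\qquad d(X)=\operatorname{length}(X/X').$$
In particular $d(\Lambda)=|\mu|$ and $\Lambda'=\operatorname{Lie}(\mathcal H)$.

**1.1.3. Generic lifts.** Put $r_m(b)=\max\{|\nu_{gb}|: g\in K_m\}$. We call $b$ *$m$-generic* if $|\nu_b|=r_m(b)$. By [12, Thm. 3.6], this means that $\nu_b$ is the generic Newton point of the level $m$ class of $b$.

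For $n\ge m$, the level $n$ classes of the elements $gb$ partition the affine space $K_m/K_n$. Let $\mathbb M_{m,n}(b)$ be the least codimension of a part. It is the number of moduli of a generic lift from level $m$ to level $n$.

**1.1.4. Conditions on $p$.** A simple factor of $G^{\rm ad}$ over $\mathbb Z_p$ is *non-trivial* if $\mu$ has non-trivial image in it. We call $p$ *good* if it is good for every non-trivial factor. This means no condition in type $A$, $p\ge3$ in types $B,C,D$, $p\ge5$ in types $G_2,F_4,E_6,E_7$, and $p\ge7$ in type $E_8$. We also use a weaker condition:

**(H)** *$p$ is good for every non-trivial factor of type ${}^3D_4$, $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$.*

Every Shimura $F$-crystal satisfies (H), whatever $p$ is, because it has no such factor ([15, Lemma 4.3 and Subsect. 11.1]).

### 1.2. Basic Theorem A

*Suppose $p$ is good. For every $b$ and every $m\ge1$ we have*
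$$\gamma_b(m)=|\mu|-\min\{d(X)\mid p^m\Lambda\subseteq X\subseteq\Lambda\}.\tag{1}$$
*The minimum is attained at the stable term of the decreasing sequence*
$$X_0=\Lambda,\qquad X_{i+1}=(\Lambda\cap\phi^{-1}X_i)+p^m\Lambda.\tag{2}$$
*The hypothesis cannot be dropped: (1) fails for a Shimura $F$-crystal of type $C_3$ with $p=m=2$.*

### 1.3. Basic Theorem B

*Suppose (H) holds, and let $m\ge1$.*

**(a)** *For every $b$ we have $\gamma_b(2m)\ge|\mu|-r_m(b)$.*

**(b)** *If $b$ is $m$-generic and $b'\in G(B)$ is arbitrary, then $b'\sim_\infty b$ if and only if $b'\sim_{2m}b$.*

**(c)** *For no $p$ and no $m$ can the level $2m$ in (b) be lowered, even for $p$-divisible groups.*

### 1.4. Basic Theorem C

*Suppose (H) holds.*

**(a)** *The $g\in K_m$ for which $gb$ is $m$-generic form the inverse image of a dense open subset of $K_m/K_{2m}$. For all $n\ge 2m$,*
$$\min_{g\in K_m}\gamma_{gb}(n)=|\mu|-r_m(b),\qquad \mathbb M_{m,n}(b)=|\mu|-r_m(b)-\gamma_b(m).$$

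**(b)** *Let $x$ be the standard representative of a level $1$ class in the extended affine Weyl group, as in [18, Thm. 1.1]. Let $\ell$ be the length and $\le$ the Bruhat order. For all $n\ge2$,*
$$\min_{g\in K_1}\gamma_{gx}(n)=|\mu|-\max_{y\le x}|\nu_y|,\qquad \mathbb M_{1,n}(x)=\ell(x)-\max_{y\le x}|\nu_y|.$$

Thus, above each of the finitely many classes of [15], the generic Shimura $F$-crystals are classified by their truncations mod $p^2$, and their number of moduli is read off from the Weyl group.

**Corollary 1.1.** *Suppose $p$ is good, and put $s=\gamma_b(1)$. There are integers $e_1\ge\dots\ge e_s\ge1$ with sum $|\mu|-|\nu_b|$ such that $\gamma_b(m)=\sum_i\min(m,e_i)$ for all $m$. We have $n_b=e_1$ if $s>0$, and $n_b=1$ if $s=0$. If $m<n_b$, the level $m$ class of $b$ contains infinitely many level $m+1$ classes.*

**Corollary 1.2.** *Suppose (H) holds. Then $c_b\le n_b\le 2c_b$. If the level $m$ class of $b$ contains only finitely many level $2m$ classes, then $n_b\le m$.*

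### 1.5. On literature

The level $1$ classification of [15] was extended to all $(G,\mu)$ by Pink–Wedhorn–Ziegler [11] and Viehmann [18]. The latter also found the generic Newton point of each level $1$ class. Viehmann–Wedhorn [19] proved that $n_b$ is bounded in terms of $(G,\mu)$.

At higher levels the closest work is that of Gabber–Vasiu [5], which continues [17]. For $p$-divisible groups they prove that $\gamma_b$ is concave and increases strictly up to $n_b$, which is essentially Corollary 1.1 in that case. Their versions with additional structure need extra hypotheses, for instance that $p$ exceed twice the height [5, Thm. 7]. Ding–Xiao [4] computed $\gamma_b(m)$ for $F$-cyclic $F$-crystals.

For $G=GL_h$, the number $n_b$ is described by a lattice invariant, the level torsion, in [8], [21] and, in equal characteristic, [10]. In terms of (1), those results identify the level at which the minimum stabilizes. The bounds of [8] and [9] for $n_b$ and $c_b$ depend on Hodge and Newton polygons, whereas the bound in Basic Theorem B depends only on $m$. To our knowledge, formula (1) and Basic Theorems B and C are new already for $p$-divisible groups.

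Several ideas are borrowed:

- The descending sequences in Section 2 adapt the refinement of zip data in [11].
- The minimum of $d(X)$ over all lattices is an analogue of Willis's scale [20].
- Proposition 3.2 follows the Unipotent Principle of [5].
- Quasi-logarithms go back to Bardsley–Richardson [1].
- Proposition 4.1 is an analogue for $K_m$ of He's description of generic Newton points by Demazure powers [6].
- The cocycle in Lemma 5.2 is a form of the classical $d\log$ symbol on $K_2$.

### 1.6. On contents and proofs

Section 2 proves the linear version of (1), and Section 3 transfers it to $G$.

For Basic Theorem B we replace the conjugates $g,\sigma(g),\sigma^2(g),\dots$ of a generic $g\in K_m$ by independent generic elements. Section 4 shows that this does not change the Newton point. Section 5 shows that the resulting chain is insensitive to perturbations of level $2m$. Section 6 concludes by specializing and counting dimensions.

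We do not classify the non-generic lifts. We also do not know whether (H) is needed for groups that do not come from Shimura $F$-crystals.

## §2. Complements on lattices and algebraic groups

For $m\ge0$ let $\delta(m)$ be the minimum in (1). Let $\gamma_b^{\rm lin}(m)$ be the dimension of the kernel of
$$\phi-1:\Lambda'/p^m\Lambda'\to\Lambda/p^m\Lambda .$$

**Proposition 2.1.** **(a)** *We have $\gamma^{\rm lin}_b(m)=|\mu|-\delta(m)$, and $\delta(m)$ is attained at the stable term of (2).*

**(b)** *The function $\delta$ is non-increasing and convex, and $\delta(m)=|\nu_b|$ for $m\gg0$.*

**Proof:** Let $p^m\Lambda\subseteq X\subseteq\Lambda$. The map
$$\phi-1:X'/p^m\Lambda'\to X/p^m\Lambda\tag{3}$$
has a kernel of dimension at least $d(\Lambda)-d(X)$, with equality if it is surjective. Hence $\gamma_b^{\rm lin}(m)\ge|\mu|-\delta(m)$.

Now let $X$ be the stable term of (2). Then $X'=\Lambda\cap\phi^{-1}X$ and $X=X'+p^m\Lambda$. Suppose $x\in\Lambda'$ and $\phi x-x\in p^m\Lambda$. If $x\in X_i$, then $\phi x\in X_i$, so $x\in X_{i+1}$. Therefore $x\in X'$, and the kernel of (3) has dimension $\gamma_b^{\rm lin}(m)$.

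Choose a $W$-linear map $j:X\to X'$ with $j(x)\equiv x$ mod $p^m\Lambda$. Then $\phi j$ is a $\sigma$-linear endomorphism of $X$. As $k$ is algebraically closed, $\phi j-1$ is surjective. So (3) is surjective, which proves (a).

For lattices $X,Y$ we have $(X\cap Y)'=X'\cap Y'$ and $(X+Y)'\supseteq X'+Y'$. It follows that
$$d(X\cap Y)+d(X+Y)\le d(X)+d(Y).$$
Let $X$ and $Y$ attain $\delta(m-1)$ and $\delta(m+1)$. Both $pX+Y$ and $p^{-1}(pX\cap Y)$ lie between $p^m\Lambda$ and $\Lambda$. Hence $2\delta(m)\le\delta(m-1)+\delta(m+1)$.

Clearly $\delta$ decreases to the minimum of $d$ over all lattices. Now $-d(X)$ is the sum of the negative Hodge slopes of $(X,\phi)$, and $-|\nu_b|$ is the sum of the negative Newton slopes. Mazur's inequality [7] gives $d(X)\ge|\nu_b|$. Equality holds for the direct sum of a $\phi$-stable lattice in the part of slopes $\ge0$ and a $\phi^{-1}$-stable lattice in the part of slopes $<0$. $\square$

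Call a morphism from a smooth group scheme to its Lie algebra *normalized* if it sends $1$ to $0$ and its differential at $1$ is the identity.

**Lemma 2.2.** *Let $\tau,F:\mathcal H_1\to\mathcal H_2$ be homomorphisms of smooth affine group schemes over $W$, with $F$ linear or $\sigma$-linear. Let $E_m$ be their equalizer on $W_m$-points, and $\mathfrak e_m$ their equalizer on Lie algebras mod $p^m$.*

**(a)** *For $m\ge2$, the kernel of $E_m\to E_2$ has dimension $\dim\mathfrak e_{m-2}$.*

**(b)** *If there are normalized morphisms $l:\mathcal H_i\to\operatorname{Lie}(\mathcal H_i)$ commuting with $\tau$ and $F$, then $\dim E_m=\dim\mathfrak e_m$.*

**Proof:** The exponential identifies $p^2\operatorname{Lie}(\mathcal H_i)/p^m\operatorname{Lie}(\mathcal H_i)$ with $\operatorname{Ker}(\mathcal H_i(W_m)\to\mathcal H_i(W_2))$ as perfect varieties, functorially. This gives (a).

In (b), both maps $l$ are étale near $1$, and they remain so on $W_m$-points. Hence
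$$l^{-1}(\mathfrak e_m)=\{h\mid l(\tau h)=l(Fh)\}$$
has dimension $\dim\mathfrak e_m$ at $1$. The diagonal of an étale map is open, so this set coincides with $E_m$ near $1$. $\square$

**Lemma 2.3.** *Let $\tau,F:H_1\to H_2$ be homomorphisms of perfect algebraic groups whose equalizer has dimension $\gamma$. As $n\to\infty$,*
$$\dim\{(\eta_1,\dots,\eta_n)\in H_1^n\mid \tau\eta_i=F\eta_{i+1}\text{ for }1\le i<n\}\le n\gamma+O(1).$$

**Proof:** The groups $Z_0=H_1$, $Z_{i+1}=F^{-1}(\tau Z_i)$ decrease. They equal a fixed group $Z$ for $i\ge i_0$, and $FZ\subseteq\tau Z$. So $Z$ acts on $\tau Z$ by $\eta\cdot g=\tau(\eta)gF(\eta)^{-1}$. The stabilizer of $1$ lies in the equalizer, whence
$$\dim(Z\cap\operatorname{Ker}\tau)=\dim Z-\dim\tau Z\le\gamma.$$
In a tuple as in the statement we have $\eta_i\in Z_{i-1}$. Thus, for $i>i_0$, the element $\eta_{i+1}$ determines $\eta_i$ up to $Z\cap\operatorname{Ker}\tau$. $\square$

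## §3. Proof of Basic Theorem A

The maps $F$ and $\phi$ depend only on the image of $b$ in $G^{\rm ad}(B)$. From now on we allow $b$ to be any element of $G^{\rm ad}(B)$ when defining them.

**Lemma 3.1.** *The numbers $\gamma_b(m)$ and $\gamma^{\rm lin}_b(m)$ depend only on $(G^{\rm ad},b)$. They are additive over the simple factors, and trivial factors contribute $0$.*

**Proof:** Consider an exact sequence $1\to G_1\to G_2\to G_3\to1$ of reductive groups over $\mathbb Z_p$ in which $G_1$ or $G_3$ is a torus. The big cells show that the corresponding sequence of groups $\mathcal H$ is exact. By smoothness it is exact on $W_m$-points.

On the $W_m$-points of the torus, $h\mapsto h\sigma(h)^{-1}$ is surjective with finite kernel, by Lang's theorem. So the groups $A_m$ of the other two terms have the same dimension. The same argument applies to Lie algebras.

Let $T$ be a maximal torus of $G$ and $Z$ its center. Apply the above to the two maps $G\hookrightarrow(G\times T)/Z\twoheadrightarrow G^{\rm ad}$. This gives the first assertion. Additivity is clear, and the last assertion is Lang's theorem. $\square$

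The next proposition holds for all $p$.

**Proposition 3.2.** *Let $1\le m\le n$.*

**(a)** *For $g\in K_m$, the level $n$ class of $gb$ defines a closed subset of $K_m/K_n$ of codimension $\gamma_{gb}(n)-\gamma_b(m)$. There is exactly one such subset if $\gamma_b(n)=\gamma_b(m)$, and there are infinitely many otherwise.*

**(b)** *We have $\gamma_b(m)\le|\mu|-|\nu_b|$, with equality if and only if $m\ge n_b$.*

**Proof:** We first check that the identity component $A_1(b)^0$ is unipotent. In a faithful representation of $G$, the characteristic polynomial of $F(h)$ is the $\sigma$-transform of that of $h$. So for $h\in A_1(b)$ the characteristic polynomial of $\tau(h)$ has coefficients in $\mathbb F_p$, and it is constant on $A_1(b)^0$. As $\tau$ is injective on a maximal torus of $\mathcal H_k$, the group $A_1(b)^0$ contains no non-trivial torus.

Let $\tilde A$ be the inverse image of $A_m(b)$ in $\mathcal H(W_n)$. Its identity component is unipotent, of dimension $\gamma_b(m)+\dim(K_m/K_n)$. It acts on $K_m/K_n$ by
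$$h\cdot g=\tau(h)gF(h)^{-1}.$$
The orbits are the level $n$ classes, and the stabilizer of $g$ is $A_n(gb)$. Orbits of unipotent groups on affine varieties are closed [2, Prop. 4.10]. As $K_m/K_n$ is irreducible, (a) follows. In particular $\gamma_b$ is non-decreasing.

For fixed $j$, the images of the $A_n(b)$ in $A_j(b)$ stabilize. They therefore stabilize to the image of $\varprojlim A_n(b)=\{h\in K\mid Fh=h\}$. This is a compact $p$-adic group, so its image is finite. Lemma 2.2 (a) and Proposition 2.1 now give
$$\gamma_b(n)=\gamma^{\rm lin}_b(n-2)=|\mu|-|\nu_b|\qquad(n\gg0).$$
This proves the inequality in (b). By (a), equality holds exactly when $K_mb$ lies in one level $n$ class for every $n$.

In that case fix $g\in K_m$. The sets $\{h\in\mathcal H(W_n)\mid h\cdot1=g\}$ are non-empty cosets of algebraic groups. They satisfy the Mittag-Leffler condition, so their inverse limit is non-empty. Thus $gb\sim_\infty b$, and $m\ge n_b$. The converse is clear. $\square$

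### 3.1. Proof of formula (1) and of Corollary 1.1

By Lemma 3.1 we may discard the trivial factors and change $G$ without changing $G^{\rm ad}$. Using unitary groups for outer forms of type $A$, we may assume that $G_W$ is a product of general linear groups and of simply connected simple groups not of type $A$.

Since $p$ is good, $G_W$ has a representation $\varrho$ whose trace form is perfect on $\Lambda$. One takes the standard representations of the classical factors and the adjoint representations of the exceptional ones, cf. [13, I.5.3]. The orthogonal projection of $\varrho(g)-1$ to $\Lambda$ is then a normalized, conjugation equivariant morphism $G_W\to\Lambda$. Such a morphism is called a *quasi-logarithm*.

A quasi-logarithm over $\mathbb Z_p$ is an element of $(\mathbb Z_p[G]\otimes\operatorname{Lie}G)^G$ with prescribed $1$-jet. Invariants commute with flat base change, and $W$ is faithfully flat over $\mathbb Z_p$. So there is a quasi-logarithm $l$ over $\mathbb Z_p$.

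It satisfies $l\circ F=\phi\circ l$, and therefore maps $\mathcal H(W)$ into $\Lambda'$. As $\mathcal H$ is smooth, $l$ extends to a normalized morphism $\mathcal H\to\Lambda'$ [3, II, 1.7]. Lemma 2.2 (b) gives $\gamma_b=\gamma_b^{\rm lin}$. Formula (1) and the assertion on (2) follow from Proposition 2.1 (a).

Put $\gamma_b(0)=0$. By Proposition 2.1 (b), $\gamma_b$ is concave, non-decreasing, and eventually equal to $|\mu|-|\nu_b|$. Let $(e_i)$ be the partition conjugate to its sequence of increments. Corollary 1.1 then follows from Proposition 3.2. $\square$

### 3.2. A counterexample for $p=2$

Let $G$ be the Weil restriction of $GSp_6$ from $W(\mathbb F_{2^{10}})$ to $\mathbb Z_2$. Then $G_W=GSp_6^{10}$, and $\sigma$ permutes the factors cyclically. Take cocharacters of $GSp_6$ of weights $\{0,1\}$ with adjoint images
$$\omega=\tfrac12(1,1,1),\qquad\omega'=\tfrac12(1,1,-1),\qquad\omega''=\tfrac12(1,-1,-1),$$
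and put
$$(\mu_1,\dots,\mu_{10})=(\omega,\omega,\omega',\omega',\omega'',\omega'',\omega',\omega',\omega,\omega).$$
For each positive root $\alpha$, the sequence $\langle\alpha,\mu_i\rangle$, read from either end, starts with some zeros (possibly none) followed by $1,1$.

Let $J$ be the antidiagonal $3\times3$ matrix of ones, and let $\xi=\begin{pmatrix}0&0\\ J&0\end{pmatrix}\in\mathfrak{sp}_6$. Put $g=(1+2\xi)w_0$, where $w_0$ represents the longest Weyl element. Then
$$b=(g\mu_1(2),\mu_2(2),\dots,\mu_{10}(2))$$
defines a Shimura $F$-crystal. By Lemma 3.1 we may compute in $Sp_6$. Let $TU$ be its standard Borel subgroup, and $U^-$ the opposite of $U$.

Put $F_i=\operatorname{Int}(\mu_i(2))\sigma$. The group $A_2(b)$ is defined by the nine equations $\tau h_i=F_ih_{i+1}$ (for $2\le i\le10$, with $h_{11}=h_1$) and by
$$\tau h_1=g\,F_1(h_2)\,g^{-1}.$$

In the big cell the nine equations decouple root by root, and for each root they agree with their linear analogues. By the property of the $\mu_i$, their solutions near the identity yield exactly the pairs
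$$(\tau h_1,F_1h_2)=(ut,\ u^-\sigma^{10}(t)),\qquad u\in U(W_2),\ u^-\in U^-(W_2),\ t\in T(W_2).$$
The same description holds for the Lie algebra, with fibres of the same dimension.

The last equation reads
$$ut=(1+2\xi)\,u'\sigma^{10}(t)^{-1}(1+2\xi)^{-1},\qquad u'=w_0u^-w_0^{-1}\in U(W_2).$$
Near the identity it forces $t\equiv1$ mod $2$. For given $u'$, it is solvable exactly when $u'$ mod $2$ fixes $\xi$ modulo $\operatorname{Lie}(TU)_k$, and it then has finitely many solutions. The linear equation behaves in the same way. Hence $\gamma_b^{\rm lin}(2)-\gamma_b(2)$ is the difference between the dimensions of the stabilizers of this class of $\xi$ in $\operatorname{Lie}(U_k)$ and in $U(k)$.

Write an element of $U$ as $\begin{pmatrix}1&Y\\0&1\end{pmatrix}\begin{pmatrix}a&0\\0&{}^ta^{-1}\end{pmatrix}$. It lies in the stabilizer if and only if $YJ$ is upper triangular and ${}^taJa=J$. The first condition is linear. In characteristic $2$ the second one is
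$$a_{12}+a_{23}=0,\qquad a_{23}^2=0,$$
and the equation $a_{23}^2=0$ disappears on linearizing. So $\gamma_b(2)=\gamma^{\rm lin}_b(2)-1$, and (1) fails by Proposition 2.1. This completes the proof of Basic Theorem A. $\square$

## §4. Generic chains and their Newton points

In Sections 4 and 5 we assume (H). We also assume that $G$ is semisimple and simply connected, that $b\in G^{\rm ad}(B)$, and that all simple factors are non-trivial. We fix $m\geq1$ and put $N=\operatorname{rank}\Lambda$.

### 4.1. Notations

The Lie algebra of a simple factor of $G_k$ is the Weyl module whose highest weight is the highest root $\theta$. It is therefore spanned by conjugates of long root vectors. Choose $K$-conjugates $u_1,\dots,u_N:\mathbb G_a\to G_W$ of long root subgroups whose tangent vectors form a basis of $\Lambda$. Put
$$u(x)=u_1(p^mx_1)\cdots u_N(p^mx_N).$$
The elements $(\partial u/\partial x_c)u^{-1}$ form a basis of $p^m\Lambda$ at every integral point. The map $u:W^N\to K_m$ is bijective and takes cosets of $p^mW^N$ onto cosets of $K_{2m}$. The same holds after enlarging $k$.

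For $i\in\mathbb Z$ let $t_i=(t_{i,1},\dots,t_{i,N})$ be independent variables. Let $\mathcal K$ be the field they generate over $B$, with Gauss valuation $v$ and valuation ring $\mathcal O$. Let $S$ be the automorphism of $\mathcal K$ that extends $\sigma$ and maps $t_i$ to $t_{i+1}$. Extend $F$ to $G(\mathcal K)$ as $\operatorname{Int}(b)S$, and put
$$g_i=F^i(u(t_0)).$$
Let $\lambda_n$ be the dominant coweight in the Cartan decomposition of
$$\prod_{i=0}^{n-1}S^i(u(t_0)b)=g_0\cdots g_{n-1}\cdot b\,\sigma(b)\cdots\sigma^{n-1}(b)\in G^{\rm ad}(\mathcal K).$$
We have $\lambda_{n+n'}\le\lambda_n+\sigma^n\lambda_{n'}$. The differences $\lambda_{n+1}-\lambda_n$ and $\lambda_{n+1}-\sigma\lambda_n$ are bounded. By subadditivity, $\lambda_n/n$ converges to a $\sigma$-invariant dominant real coweight $\nu^*$.

**Proposition 4.1.** *There is $g\in K_m$ with $|\nu_{gb}|=\lim_n|\lambda_n|/n$.*

**Proof:** Let $x_1,\dots,x_N$ be variables over $k$. Let $\nu'$ be the Newton point of $u([x])b$ over $\overline{k(x)}$, where brackets denote Teichmüller lifts. By Grothendieck's specialization theorem [7, Thm. 2.3.1], applied to the adjoint isocrystal, the value $|\nu'|$ is attained at a $k$-point. So it suffices to prove $\nu'=\nu^*$.

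The substitution
$$t_{i,c}\mapsto[x_c]^{p^i}\tag{4}$$
turns $S$ into $\sigma$. The resulting Cartan invariants $\lambda'_n$ satisfy $\lambda'_n\le\lambda_n$ and $\lambda_n'/n\to\nu'$. Hence $\nu'\le\nu^*$.

Fix a $\sigma$-orbit of simple roots $\alpha$ with $\langle\alpha,\nu^*\rangle>0$. Let $\varpi$ be the sum of the corresponding fundamental weights. We will prove
$$\langle\varpi,\nu'\rangle\ge\langle\varpi,\nu^*\rangle.\tag{5}$$
This suffices. Indeed, $\nu^*-\nu'$ is then a non-negative combination of simple coroots orthogonal to $\nu^*$. For an invariant inner product this gives $\|\nu^*-\nu'\|^2=-(\nu',\nu^*-\nu')\le0$.

**Part I. Matrices.** Let $\varrho$ be the absolutely irreducible representation of $G_{\mathbb Q_p}$ of lowest weight $-\varpi$, written in a basis of a $G$-stable lattice. Let $\tilde b$ be an integral matrix inducing the projective action of $b$. Put
$$Q_i=S^i(\varrho(u(t_0))\tilde b),\qquad Q_{[i,j)}=Q_i\cdots Q_{j-1}.$$
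The elementary divisors of $Q_{[0,n)}$ have valuations $\langle\chi,\lambda_n\rangle+nc_0$, where $\chi$ runs through the weights and $c_0$ is a constant. The smallest is
$$v(Q_{[0,n)})=-\langle\varpi,\lambda_n\rangle+nc_0.$$
Its distance to the next one tends to infinity, by the choice of the orbit.

The degree of $Q_i$ in each variable is at most $\langle\varpi,\theta^\vee\rangle$, where $\theta$ is the highest root of the relevant factor. This number is at most $2$ in the classical types and $3$ for ${}^3D_4$. It is at most $4$ for $G_2,F_4,E_6,E_7$, and $6$ for $E_8$. So (H) gives
$$\deg_{t_{i,c}}Q_i\le p.\tag{6}$$

The group $K_m$ is Zariski dense in $G_B$. By Burnside's theorem, the coefficients of the polynomial $Q_i$ span the matrix algebra over $B$. Hence there is an integer $C\ge0$ such that
$$v(yQ_iz)\le v(y)+v(z)+C\tag{7}$$
for all rows $y$ and columns $z$ not involving $t_i$.

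**Part II. Leading terms.** For $f\in\mathcal K^\times$ let $\bar f$ be the residue of $p^{-v(f)}f$. Choose $s$ so large that, after division by a power of $p$, the matrix $Q_{[0,s-1)}$ is congruent mod $p^{2C+1}$ to a product $zy$. Here $z$ is a primitive column and $y$ a primitive row, both involving only $t_0,\dots,t_{s-2}$. Put
$$\zeta=(S^{1-s}y)\,Q_0\,(Sz).$$
By (7), $v(\zeta)\le C$.

Let $P_n$ be the upper left entry of $Q_{[0,n)}$, and let $s\le a<n-s$. Apply (7) to $Q_{a-s}$. It shows that the first row of $Q_{[0,a)}$ is a scalar multiple of a row congruent to $S^{a-s+1}y$ mod $p^{C+1}$. Likewise, using $Q_{a+s}$, the first column of $Q_{[a+1,n)}$ is a scalar multiple of a column congruent to $S^{a+1}z$ mod $p^{C+1}$. Neither scalar involves $t_a$. Therefore
$$\bar P_n/S^a\bar\zeta\ \text{ does not involve }t_a\qquad(s\le a<n-s).\tag{8}$$

**Part III. No cancellation.** Let $\pi$ be an irreducible factor of the polynomial $\bar P_n$ that involves some $t_a$ with $s\le a<n-s$. By (8), $S^j\pi$ divides $\bar P_{n'}$ whenever $s\le a+j<n'-s$. These shifts are pairwise coprime. Take $n'$ large and apply (6) to a variable in the middle of the range. We obtain
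$$\sum_i\deg_{t_{i,c}}\pi\le p\qquad\text{for every }c.$$
So for each $c$, either all these degrees are less than $p$, or only one of them is non-zero.

Now perform (4) only for $s\le i<n-s$. By uniqueness of base $p$ expansions, distinct monomials of $\pi$ stay distinct. The other factors of $\bar P_n$ are unchanged. Thus $P_n$ keeps its valuation.

All $Q_i$ are integral, so the specialization of $Q_{[s,n-s)}$ has valuation at most $v(P_n)$. Applying (7) at both ends gives $v(P_n)\le v(Q_{[1,n-1)})+2C$. Hence
$$\langle\varpi,\lambda'_{n-2s}\rangle\ge\langle\varpi,\lambda_{n-2}\rangle-O(1),$$
which proves (5). $\square$

## §5. Rigidity of generic chains

### 5.1. A normalization

Fix $n\ge2$, and replace $\mathcal K$ by its subfield $B(t_1,\dots,t_{n-1})$. The letters $D,D'$ denote partial derivatives, and $D^{(a)}$ denotes the Hasse derivative of multi-index $a$. These operators are $B$-linear and preserve $\mathcal O$. In particular $Df/f\in\mathcal O$ for all $f\in\mathcal K^\times$.

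Let $\mathcal G_i$ be the reductive model of $G_B$ with $\mathcal G_i(W)=F^i(K)$, and let $\Lambda_i$ be its Lie algebra. For $1\le i\le n-1$ we have $g_i\in\mathcal G_i(\mathcal O)$.

Choose a maximal torus $T$ of $G_B$ that extends to maximal tori of both $\mathcal G_0$ and $\mathcal G_n$. By the Bruhat–Tits decomposition over $\mathcal K$, there are $\alpha\in\mathcal G_0(\mathcal O)$, $\beta\in\mathcal G_n(\mathcal O)$, and a *constant* element $w\in G(B)$ normalizing $T$, such that
$$\alpha g_1\cdots g_{n-1}\beta=w.\tag{9}$$
Put $f_0=1$ and $f_i=\alpha g_1\cdots g_{i-1}$ for $1\le i\le n$. Put
$$L_i=\operatorname{Ad}(f_i)(\Lambda_i\otimes\mathcal O).$$
Each of $L_0$ and $L_n$ is the direct sum of $X_*(T)\otimes\mathcal O$ and of lattices in the root spaces of $T$.

Let $(\ ,\ )$ be the invariant form with $(\theta^\vee,\theta^\vee)=2$ on each simple factor, and let $L_i^\#$ be the dual lattice. Then $L_i\subseteq L_i^\#\subseteq p^{-e}L_i$, with $e$ depending only on $G$.

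**Lemma 5.1.** *We have $p^mL_i\subseteq L_0+L_n$. Consequently:*

**(a)** *$p^{m+e}(L_0\cap L_n)\subseteq L_i$;*

**(b)** *for each character $\chi$ of $T$, the form $d\chi$, extended by zero on the root spaces, is integral on $p^mL_i$.*

**Proof:** We may assume $0<i<n$. Applying $D=\partial/\partial t_{i,c}$ to (9) gives
$$D\alpha\,\alpha^{-1}+\operatorname{Ad}(f_i)(Dg_i\,g_i^{-1})+\operatorname{Ad}(f_n)(D\beta\,\beta^{-1})=0.$$
As $c$ varies, the middle terms span $p^mL_i$. The outer terms lie in $L_0$ and $L_n$. This proves the inclusion. Part (a) follows by duality, and (b) from the description of $L_0$ and $L_n$. $\square$

### 5.2. Estimates for derivatives

In the next two lemmas we project to one simple factor of $G_W$, and $1\le i\le n-1$. We count $B_2$ as type $C$ and $D_3$ as type $A$.

**Lemma 5.2.** *If the factor is not of type $A$ or $C$, then $p^mDf_i\,f_i^{-1}\in L_i^\#$ for every $D$.*

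**Proof:** Fix $D$ and $D'=\partial/\partial t_{i,c}$. By the Leibniz rule and the invariance of the form,
$$\mathfrak c(g,h)=(g^{-1}Dg,\ D'h\,h^{-1})\bmod\mathcal O$$
is a $2$-cocycle on $G(\mathcal K)$ with values in the trivial module $\mathcal K/\mathcal O$. It vanishes on $T(\mathcal K)$, because logarithmic derivatives are integral. So in the corresponding central extension, the inverse image of $T(\mathcal K)$ is commutative.

We use the following results of Steinberg [14, §§6–7]. Over an infinite field, the Steinberg group is the universal central extension of the simply connected Chevalley group, and its kernel is generated by symbols. In the types considered here, every root pairs to $1$ with some coroot, so every symbol is a commutator of lifts of two elements of $T(\mathcal K)$.

Our extension therefore splits. That is, there is a function $\psi:G(\mathcal K)\to\mathcal K/\mathcal O$ with
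$$\psi(gh)=\psi(g)+\psi(h)+\mathfrak c(g,h).$$
It vanishes on every perfect subgroup on which $\mathfrak c$ vanishes. This applies to each $\mathcal G_j(\mathcal O)$, since $\mathcal O$ is local with infinite residue field. It also applies to $G(\mathcal K_0)$, where $\mathcal K_0=\operatorname{Ker}D'\supseteq B$.

The products $g_1\cdots g_{i-1}$ and $g_{i+1}\cdots g_{n-1}$ lie in $G(\mathcal K_0)$, and $\mathfrak c(\cdot,h)=0$ for $h\in G(\mathcal K_0)$. Hence $\psi(f_i)=0$ and
$$\psi(f_n)=\psi(f_ig_i)=\mathfrak c(f_i,g_i).$$
On the other hand $f_n=w\beta^{-1}$ and $Dw=0$, so $\psi(f_n)=0$. Thus
$$(f_i^{-1}Df_i,\ D'g_i\,g_i^{-1})\in\mathcal O.$$
As $c$ varies, the elements $D'g_i\,g_i^{-1}$ span $p^m\Lambda_i\otimes\mathcal O$. Applying $\operatorname{Ad}(f_i)$ gives the lemma. $\square$

For a classical factor, $\mathcal G_i$ is $SL(M_0)$, $Sp(M_0)$ or $\operatorname{Spin}(M_0,q)$, where $M_0$ is a $W$-lattice in the standard representation. We scale the symplectic form so that it is perfect on $M_0$. We scale the quadratic form so that, in a basis $(\mathbf e_j)$ of $M_0$, it is $q=\sum_{j>0} x_jx_{-j}$ in type $D$ and $q=x_0^2+\sum_{j>0} x_jx_{-j}$ in type $B$.

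**Lemma 5.3.** *For a classical factor, any $p$, and any multi-index $a$,*
$$p^{m\deg a}f_i^{-1}D^{(a)}f_i\in\operatorname{End}(M_0\otimes\mathcal O).$$

**Proof:** Put $M=f_i(M_0\otimes\mathcal O)$. Let $r=m$ in types $A,C$, and $r=2m$ in types $B,D$. We claim that the projector $\epsilon$ onto each weight line of $T$ satisfies
$$p^r\epsilon(M)\subseteq M.\tag{10}$$

**Case 1: type $A$.** By Lemma 5.1 (b), $\operatorname{tr}(\epsilon y)\in\mathcal O$ for $y\in p^m\mathfrak{sl}(M)$. So $\epsilon-z\in p^{-m}\operatorname{End}(M)$ for some scalar $z$. As $-z$ is an eigenvalue of $\epsilon-z$, we have $z\in p^{-m}\mathcal O$. This gives (10).

**Case 2: type $C$.** Write $\epsilon=y\otimes y^*$. Apply Lemma 5.1 (b) to $\langle x,\cdot\rangle x\in\mathfrak{sp}(M)$. We get $\langle x,y\rangle y^*(x)\in p^{-m}\mathcal O$ for all $x\in M$. The residue field is infinite, so both linear forms attain their minimal valuation at a common $x$. This gives (10).

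**Case 3: types $B$ and $D$.** Let $\langle\ ,\ \rangle$ be the polar form of $q$, and $M^*$ the dual lattice of $M$. Transport the basis $(\mathbf e_j)$ to $M$ by $f_i$, and read $\mathbf e_0$ as $0$ in type $D$. Then $M^*=M+\frac12\mathcal O\mathbf e_0$. For $x,x'\in M^*\setminus M$, neither $q(x)$ nor $\langle x,x'\rangle$ is integral.

Identify the Lie algebra with bivectors. The coroot lattice and the root vectors give
$$L_i^\#=\textstyle\bigwedge^2M^*+\mathcal O\cdot\frac12\mathbf h,\qquad \mathbf h=\sum_{j>0}\mathbf e_j\wedge\mathbf e_{-j}.\tag{11}$$
In particular $2L_i^\#\subseteq\bigwedge^2M$.

For $j>0$ choose isotropic weight vectors $y_{\pm j}$ of $T$, with $\langle y_j,y_{-j}\rangle=1$ and $y_j$ primitive in $M$. Being isotropic, $y_j$ is also primitive in $M^*$. Put $H_j=y_j\wedge y_{-j}$. Lemma 5.1 (b), applied to the standard weights and to a spin weight, gives
$$H_j\in p^{-m}L_i^\#,\qquad \tfrac12\textstyle\sum_jH_j\in p^{-m}L_i^\#.$$

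We show that $H_j\in p^{-m}\bigwedge^2M$. This is immediate for odd $p$, so let $p=2$. The bivector $2p^mH_j$ is decomposable, whereas $\mathbf h$ has rank at least $4$ modulo $2\bigwedge^2M^*$. So (11) forces $H_j\in p^{-m}\bigwedge^2M^*$. We can therefore write
$$y_{-j}=a_jy_j+v_j,\qquad v_j\in p^{-m}M^*.$$
The $v_j$ are pairwise orthogonal, so at most one of them lies outside $p^{-m}M$. Since $\sum_jH_j\in p^{-m}\bigwedge^2M$, all $H_j$ lie in $p^{-m}\bigwedge^2M$.

For every $p$ we may now write $y_{-j}=a_jy_j+v_j$ with $v_j\in p^{-m}M$. Then $0=q(y_{-j})=a_j+q(v_j)$, so $y_{-j}\in p^{-2m}M$. This proves (10) for the projectors $\langle y_{\mp j},\cdot\rangle y_{\pm j}$. The projector of weight zero is $1$ minus their sum.

**End of the proof.** Put $\tilde M=\bigoplus_\epsilon\epsilon(M)$. By (10), $M\subseteq\tilde M\subseteq p^{-r}M$. The weight lines are defined over $B$, and $p$ is a uniformizer of $\mathcal O$. So $\tilde M$ is defined over $W$, and it is stable under all $D^{(a)}$. For $x\in M_0$ we get $D^{(a)}(f_ix)\in\tilde M$. Hence
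$$p^rf_i^{-1}D^{(a)}f_i\in\operatorname{End}(M_0\otimes\mathcal O)\quad\text{for all }a.\tag{12}$$

It remains to treat $\deg a=1$ in types $B$ and $D$. Put $z=p^mf_i^{-1}Df_i$. For odd $p$, Lemma 5.2 and (11) show that $z$ is integral.

Let $p=2$. The second order term of the Taylor expansion of $q(f_ix)=q(x)$ gives
$$q(zx)=-\langle x,\,p^{2m}f_i^{-1}D^{(2)}f_i\,x\rangle.$$
By (12), this is integral for $x\in M_0\otimes\mathcal O$. By Lemma 5.2 and (11), we have $2zx\equiv cx+l(x)\mathbf e_0$ mod $2$ for an integral scalar $c$ and an integral linear form $l$, with $l=0$ in type $D$. Applying $q$ gives
$$c^2q(x)+l(x)^2\equiv0\pmod 2.$$
Polarizing gives $c\equiv0$, and then $l\equiv0$. Thus $z$ is integral. $\square$

### 5.3. A group action

Let $k'$ be an algebraic closure of the residue field of $\mathcal O$, and put $W'=W(k')$. Embed $\mathcal O$ in $W'$ by the map $\iota$ that sends each variable to the Teichmüller lift of its residue.

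Let $\mathcal H_i$ be the smooth model with $\mathcal H_i(W)=\mathcal G_{i-1}(W)\cap\mathcal G_i(W)=F^i(\mathcal H(W))$. The group $\prod_{i=1}^n\mathcal H_i$ acts on $\prod_{i=1}^{n-1}\mathcal G_i$ by
$$(h_i)\cdot(x_i)=(h_ix_ih_{i+1}^{-1}).\tag{13}$$
Let $\kappa_j$ be the codimension of the orbit of $(\iota g_i)$ on $W'/p^j$-points. Its stabilizer has dimension $jN+\kappa_j$.

**Theorem 5.4.** *We have $\kappa_j=\kappa_{2m}$ for all $j\ge2m$, and*
$$\kappa_{2m}\ge n|\mu|-|\lambda_n|-(m+e+2)N.$$

**Proof:** The stabilizer is the equalizer of the homomorphisms $(h_i)\mapsto(h_i)_{i<n}$ and $(h_i)\mapsto(g_ih_{i+1}g_i^{-1})_{i<n}$. After conjugation by the $f_i$, its linear analogue is the kernel mod $p^j$, over $W'$, of
$$\partial:\bigoplus_{i=1}^n(L_{i-1}\cap L_i)\to\bigoplus_{i=1}^{n-1}L_i,\qquad(z_i)\mapsto(z_{i+1}-z_i).$$
The module $\mathcal C=\operatorname{Coker}\partial$ has finite length, and this kernel has length $jN+\operatorname{length}(\mathcal C/p^j\mathcal C)$. All these objects are products over the simple factors of $G_W$. We prove the first assertion one factor at a time.

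**Part I. Exceptional factors.** Here $p$ is good, so $L_i^\#=L_i$. Put $z_i=p^mDf_i\,f_i^{-1}$. Then $z_i\in L_i$, by Lemma 5.2 for $i<n$ and by $f_n=w\beta^{-1}$ for $i=n$. Also $z_1\in L_0$, and
$$z_{i+1}-z_i=p^m\operatorname{Ad}(f_i)(Dg_i\,g_i^{-1})\in L_i.$$
So $(z_i)$ lies in the source of $\partial$. As $D$ varies, the images span $\bigoplus p^{2m}L_i$. Hence $p^{2m}\mathcal C=0$.

The factor has a quasi-logarithm, which extends to all $\mathcal G_i$ and $\mathcal H_i$ as in Subsection 3.1. By Lemma 2.2 (b), $\kappa_j=\operatorname{length}(\mathcal C/p^j\mathcal C)$. This is constant for $j\ge2m$.

**Part II. Classical factors.** Let $(x_i)$ be a $W'$-point congruent to $(\iota g_i)$ mod $p^{2m}$. By Subsection 4.1, it equals $(\iota'g_i)$ for an embedding $\iota'$ of the form $t\mapsto\iota(t)+y$ with $y\equiv0$ mod $p^m$. Put $h_i=\iota(f_i)^{-1}\iota'(f_i)$. In the standard representation, Taylor's formula gives
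$$h_i=\sum_a\iota(f_i^{-1}D^{(a)}f_i)\,y^a.$$
By Lemma 5.3, $h_i$ preserves the lattice defining $\mathcal G_i$ when $i<n$. Its determinant is $1$, and $\mathcal G_i(W')$ is a maximal bounded subgroup, so $h_i\in\mathcal G_i(W')$. This also holds for $i=n$, because $f_n=w\beta^{-1}$.

Moreover $h_1\in\mathcal G_0(W')$, and $h_{i+1}=\iota(g_i)^{-1}h_ix_i\in\mathcal G_i(W')$. So $(h_i)\in\prod\mathcal H_i(W')$, and it carries $(x_i)$ to $(\iota g_i)$. The orbit mod $p^j$ is therefore the full inverse image of the orbit mod $p^{2m}$. Hence $\kappa_j=\kappa_{2m}$.

**Part III. The inequality.** We return to the whole group $G$. For $j\gg0$, Lemma 2.2 (a) gives
$$\kappa_{2m}=\kappa_j\ge\operatorname{length}\mathcal C-2N.$$
Consider the map $(z_i)\mapsto(z_1,\partial(z_i))$ to $\bigoplus_{i=0}^{n-1}L_i$. It is unipotent triangular, so its cokernel has length
$$\sum_{i=1}^n\operatorname{length}\bigl(L_{i-1}/(L_{i-1}\cap L_i)\bigr)=n|\mu|.$$
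This cokernel surjects onto $\mathcal C$, with kernel $L_0/\bigcap_{i=0}^nL_i$. By Lemma 5.1 (a), that kernel has length at most
$$\operatorname{length}\bigl(L_0/(L_0\cap L_n)\bigr)+(m+e)N=|\lambda_n|+(m+e)N.$$
The inequality follows. $\square$

## §6. Proofs of Basic Theorems B and C

### 6.1. Proof of Basic Theorem B

To prove (a), we may pass to the simply connected cover of the product of the non-trivial factors. By Lemma 3.1 this preserves $\gamma_b$. It also preserves $|\mu|$, and it cannot increase $r_m(b)$. So Sections 4 and 5 apply.

The point $(\iota g_i)$ mod $p^{2m}$ is the generic member of a family over a perfect affine space. At the origin this family takes the value $(1,\dots,1)$. Stabilizer dimensions are upper semicontinuous, so the stabilizer of $(1,\dots,1)$ under (13) mod $p^{2m}$ has dimension at least $\kappa_{2m}$.

Write $h_i=F^i(\eta_i)$. This stabilizer becomes
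$$\{(\eta_i)\in\mathcal H(W_{2m})^n\mid\tau\eta_i=F\eta_{i+1}\text{ for }1\le i<n\}.$$
Lemma 2.3 and Theorem 5.4 give
$$n\gamma_b(2m)+O(1)\ge n|\mu|-|\lambda_n|.$$
Divide by $n$ and let $n\to\infty$. By Proposition 4.1, $\lim|\lambda_n|/n\le r_m(b)$. This proves (a).

If $b$ is $m$-generic, then (a) reads $\gamma_b(2m)\ge|\mu|-|\nu_b|$. Proposition 3.2 (b) gives $n_b\le2m$, which is (b).

For (c), consider $p$-divisible groups whose dimension and codimension both equal $2m$. Their isogeny cutoffs are at most $m$ by [9, Thm. 1.2], so all of them are $m$-generic. By [8, Cor. 1.4], one of them has isomorphism number $2m$. $\square$

### 6.2. Proof of Basic Theorem C

By Basic Theorem B (b), the non-empty set of $g\in K_m$ with $gb$ $m$-generic is a union of cosets of $K_{2m}$. Root and torus coordinates, expanded in Teichmüller digits, give a section of $K_m\to K_m/K_{2m}$. Along it, $|\nu_{gb}|$ is lower semicontinuous by [7, Thm. 2.3.1]. So the locus where it is maximal is open, and hence dense.

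Let $n\ge2m$. For every $g\in K_m$, Basic Theorem B (a) gives
$$\gamma_{gb}(n)\ge\gamma_{gb}(2m)\ge|\mu|-r_m(b).$$
By Proposition 3.2 (b), equality holds throughout when $gb$ is $m$-generic. The formula for $\mathbb M_{m,n}(b)$ follows from Proposition 3.2 (a). This proves (a).

For (b), write $x=w\tau_\mu$ as in [18, Thm. 1.1]. Here $\tau_\mu$ is the shortest element of the Weyl group double coset of $\mu(p)$. If $P$ is the parabolic subgroup attached to $\mu$, then
$$\ell(x)=\ell(w)+|\mu|-\dim G/P.$$
The corresponding orbit in $G(k)$ has dimension $\dim P+\ell(w)$ [11, Thm. 7.5]. Its codimension is $\gamma_x(1)$, so $\gamma_x(1)=|\mu|-\ell(x)$.

By [18, Cor. 1.6 and Thm. 1.7], the largest Newton point in the level $1$ class of $x$ is the largest of the $\nu_y$ with $y\le x$. Thus $r_1(x)=\max_{y\le x}|\nu_y|$, and (b) follows from (a). $\square$

### 6.3. Proof of Corollary 1.2

The inequality $c_b\le n_b$ is clear. The element $b$ is $c_b$-generic, so $n_b\le2c_b$.

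Suppose $K_mb$ meets only finitely many level $2m$ classes. By Proposition 3.2 (a) it lies in a single one. That class contains an $m$-generic element, so by Basic Theorem B (b) it is a single class for $\sim_\infty$. Hence $n_b\le m$. $\square$
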